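\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}{\wedge}
\newcommand{\he}{\simeq}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Topological equivalences for Morava $K$-theories}
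\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Morava $K$-theories, given as algebras over Morava $E$-theory, are
equivalent as ring spectra exactly when they differ by an element of the
Morava stabilizer group. We deduce that the $2$-periodic theory $K_n$ has
infinitely many inequivalent $A_\infty$ ring structures whenever
$(n,p)\neq(1,2)$. This disproves a conjecture of Angeltveit. For $n\geq 2$
we also find a continuum of inequivalent structures on $K(n)$ itself,
contrary to the uniqueness theorem in the literature. At odd primes we
classify all the structures that refine the usual product on $K(n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morava $K$-theories are the prime fields of stable homotopy theory, and
this paper asks in how many ways they are rings. By a \dfn{ring spectrum}
we always mean an $S$-algebra, that is, an $A_\infty$ or $E_1$ ring. Two
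structures on a spectrum are counted as the same when the resulting ring
spectra are equivalent. Fix a prime $p$ and a height $n\geq 1$, and put
$q=p^n$. There are two spectra to consider: $K(n)$, with homotopy
$\F_p[v_n^{\pm1}]$, and its $2$-periodic version $K_n$, with homotopy
$\F_q[u^{\pm1}]$.

\subsection{Counting ring structures}
Robinson \cite{Ro} showed that an $A_\infty$ structure on $K(n)$ can be
built in uncountably many ways, but did not decide which of the results are
equivalent. Angeltveit took up that problem in \cite{A2}. For $K_n$ he had
already seen that there can be more than one structure, because topological
Hochschild cohomology varies with the multiplication \cite{A1}. He
conjectured in \cite{A2} that the number of structures on $K_n$ is finite.
The conjecture fails in every case where $K_n$ is different from $K(n)$.

\begin{thm}\label{th:Kn}
If $(n,p)\neq(1,2)$ then $K_n$ has infinitely many pairwise inequivalent
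ring spectrum structures. If $n\geq2$ it has a continuum of them.
\end{thm}

For $K(n)$, the main theorem of \cite{A2} asserts that there is exactly one
structure. Our method shows that this cannot hold above height one.

\begin{thm}\label{th:K(n)}
Let $n\geq 2$, and let $p$ be any prime. Then $K(n)$ has a continuum of
pairwise inequivalent ring spectrum structures, each with homotopy ring
$\F_p[v_n^{\pm1}]$. No two of them have equivalent $\infty$-categories of
modules. Their connective covers are pairwise inequivalent structures on
$k(n)$.
\end{thm}

We comment on the conflict with \cite{A2} in (\ref{se:earlier}). Nothing
here contradicts uniqueness for $K(1)$.

\subsection{Topological equivalence}
Our approach comes from Dugger and Shipley \cite{DS1}. They call two dgas
\emph{topologically equivalent} when they become equivalent after the ground
ring is changed from $H\Z$ to $S$, and they study this relation with two
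tools. One is the classification of algebras by $k$-invariants in
Hochschild cohomology. The other is the observation that
$H\Z\sm H\Z/2$ has a left and a right $H\Z$-algebra structure, and that
these are inequivalent.

We use both tools with Morava $E$-theory in the role of $H\Z$. Let $E$ be
the height $n$ theory with residue field $\F_q$, let
$\m\subset\pi_0E$ be the maximal ideal, and let $G$ be the extended Morava
stabilizer group. A \dfn{form} is an $E$-algebra $K$ whose unit induces an
isomorphism $\pi_*E/\m\iso\pi_*K$. Its underlying spectrum is $K_n$. For
$g\in G$, restriction of scalars along $g\colon E\to E$ gives another form
$K^g$ with the same underlying ring spectrum. Now the right $E$-algebra
structure on $E\sm K$ makes it a constant family of copies of $K$ indexed
by $G$, while the left structure makes it the family of all the $K^g$. The
left structure depends only on the ring spectrum $K$, and this leads to the
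following result.

\begin{thm}\label{th:topeq}
\begin{enumerate}[(a)]
\item Two forms $K$ and $K'$ are equivalent as ring spectra if and only if
$K'\he K^g$ as $E$-algebras for some $g\in G$.
\item A ring spectrum which is isomorphic to a form as a monoid in the
stable homotopy category is equivalent, as a ring spectrum, to some form.
\end{enumerate}
\end{thm}

So these ring spectra are classified by $X/G$, where $X$ is the set of forms
up to $E$-algebra equivalence. The $k$-invariants present $X$ as the limit
of a $G$-equivariant tower of finite sets, whose fibers are affine spaces
over $\F_q$. When $n\geq2$ the dimensions of these fibers are unbounded. But
$G$ is a compact $p$-adic Lie group, and this forces an orbit to meet each
fiber in a bounded number of points. Theorems~\ref{th:Kn} and
\ref{th:K(n)} come from comparing these two facts.

To reach $K(n)$ we take homotopy fixed points for the finite subgroup
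$\Phi=\F_q^\times\rtimes\Gal(\F_q/\F_p)$ of $G$. This gives the following
replacement for the uniqueness statement.

\begin{thm}\label{th:classify}
Let $p$ be odd. The equivalence classes of ring spectra which refine the
usual homotopy ring spectrum $K(n)$ are in bijection with the orbits of the
central subgroup $1+p\Z_p\subset G$ on the fixed set $X^\Phi$.
\end{thm}

\subsection{Relation to earlier work}\label{se:earlier}
Forms are the \emph{atomic} $E$-algebras of Hopkins and Lurie \cite{HL}. The
size of the set $X$ is known from several versions of obstruction theory;
see \cite{Ro,La,A1,HL}, and \cite{St} for products up to homotopy. We derive
the description again because we need to see the action of $G$ on it.
Theorem~\ref{th:topeq} rests on the fact that $E$ is a pro-Galois extension
of the $K(n)$-local sphere \cite{DH,Rg}. Related rigidity properties of $E$
itself are studied in \cite{GH,Ra}.

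It is also shown in \cite{A2} that $K(n)$ has uncountably many structures
over $MU$ and over the completed Johnson--Wilson spectrum
$\widehat{E(n)}$, which is consistent with what we find. The disagreement
concerns the passage to $S$. There \cite{A2} uses $S$-algebra $k$-invariants
to argue that all the obstructions to uniqueness are killed. We note that
when a difference of $k$-invariants dies over $S$ one obtains an equivalence
of Postnikov sections, and this need not extend up the tower. We have not
traced the discrepancy to a specific step of \cite{A2}, and our proofs use
nothing from that paper. Example~\ref{ex:two} shows a place where uniqueness
fails at height two.

\subsection{Organization}
Section~\ref{se:back} collects the results we quote.
Section~\ref{se:post} classifies forms by their $k$-invariants, and
Section~\ref{se:topeq}, which is independent of it, proves
Theorem~\ref{th:topeq}. Theorems~\ref{th:Kn} and \ref{th:K(n)} are proved in
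Section~\ref{se:examples}. Section~\ref{se:class} contains the proof of
Theorem~\ref{th:classify} and is not needed for the other results.

\subsection{Notation and terminology}
We work with $\infty$-categories, so all smash products, limits and mapping
objects are derived. An unadorned $\sm$ is taken over $S$. Algebras are
associative ($E_1$) unless they are called commutative ($E_\infty$).
Discrete rings and modules are identified with their Eilenberg--Mac\,Lane
spectra. We write $C(G,M)$ for the continuous functions from $G$ to $M$.

\section{Background on $E$-theory and Postnikov extensions}\label{se:back}

In this section we fix notation and state the facts from the literature on
which the proofs depend.

\subsection{Morava $E$-theory}\label{se:E}
Write $\kappa=\F_q$. The Honda formal group of height $n$ over $\kappa$ has
endomorphism ring
\[ \cD=W(\kappa)\langle\Pi\rangle/(\Pi^n=p,\ \Pi a=a^\sigma\Pi), \]
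where $\sigma$ is the Frobenius. We have
$G=\cD^\times\rtimes\Gal(\kappa/\F_p)$, where the Galois group acts on
$W(\kappa)$ and fixes $\Pi$. Teichm\"uller representatives give the subgroup
$\Phi=\kappa^\times\rtimes\Gal(\kappa/\F_p)$.

By the Goerss--Hopkins--Miller theorem \cite{GH}, $E$ is a commutative ring
spectrum on which $G$, regarded as a discrete group, acts. Its homotopy is
\[ \pi_*E=\cO[u^{\pm1}],\qquad \cO=W(\kappa)[[u_1,\dots,u_{n-1}]],\qquad |u|=2, \]
and $\m=(p,u_1,\dots,u_{n-1})$. The action on each homotopy group is
continuous, and $G$ acts on $W(\kappa)$ through the Galois group. Put
\[ T=\Hom_\kappa(\m/\m^2,\kappa),\qquad
   L_r=\pi_{2r}E/\m\,\pi_{2r}E\iso L_1^{\otimes r}. \]
So $T$ has dimension $n$ over $\kappa$, and $L_r$ has dimension one. The
line $L_1$ is the cotangent line of the Honda formal group, so
$\kappa^\times$ acts on it through a faithful character.

For $g\in G$, compose $g\sm1\colon E\sm E\to E\sm E$ with the
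multiplication. Together these maps induce an isomorphism
\[ \pi_*L_{K(n)}(E\sm E)\iso C(G,\pi_*E); \]
see \cite{DH,Ho}. The right-hand copy of $\pi_*E$ corresponds to the
constant functions.

\subsection{Forms and fields}\label{se:fields}
By definition $K_n=E/p\sm_EE/u_1\sm_E\dots\sm_EE/u_{n-1}$. It is a wedge of
suspensions of $K(n)$. If $K$ is a form, its unit extends over each of these
$n$ factors, and multiplying the extensions gives an equivalence of
$E$-modules $K_n\to K$. Note also that every $E$-algebra map between forms is
an equivalence.

A \dfn{field} is a ring spectrum $A$ such that $\pi_*A$ is a graded field.
Every module over a field is free. By \cite[Proposition 1.8]{HS}, a
$p$-local field is a wedge of suspensions of $K(m)$ for some
$0\leq m\leq\infty$. Suppose that $A\to K$ is a ring map from a field to a
form. Then $K$ has an $A$-basis containing $1$, so $A\to K$ is a split
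injection of spectra. In particular $m=n$ in this case.

\subsection{Localization}\label{se:loc}
Let $B$ be an $E$-algebra, and let $\Sigma\subset\pi_0B$ be a multiplicative
set which is central in $\pi_*B$. There is an initial $E$-algebra
$B[\Sigma^{-1}]$ under $B$ in which $\Sigma$ is invertible, and its homotopy
ring is $\Sigma^{-1}\pi_*B$. This is the Ore localization of
\cite[7.2.3]{HA}. It is $E$-linear because it is the endomorphism algebra of
the localized $B$-module. We use it only for Theorem~\ref{th:topeq}(b) and
Theorem~\ref{th:classify}.

\subsection{Derivations and $k$-invariants}\label{se:der}
Let $R$ be a connective commutative ring spectrum with a surjection
$\pi_0R\to\kappa$. Let $P$ be a connective $R$-algebra with
$\pi_0P=\kappa$, and let $L$ be a $\kappa$-vector space. The space of
$R$-algebra maps $P\to\kappa$ is contractible. Write
$\kappa\vee\Sigma^jL$ for the trivial square-zero extension, and set
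\[ \Der^j_R(P;L)=\pi_0\Map_{R\text{-alg}/\kappa}(P,\kappa\vee\Sigma^jL). \]
As $j$ varies these mapping spaces form an $R$-module spectrum. For $j\geq1$
there is a natural isomorphism $\Der^j_R(P;L)\iso\HH^{j+1}_R(P;L)$ with
Hochschild cohomology over $R$; see \cite[Sections 3 and 4]{DS1} or
\cite[7.3.5]{HA}.

Suppose that $d\geq1$ and that $\pi_iP=0$ for $i\geq d$. An \dfn{extension}
of $P$ by $L$ in degree $d$ consists of a $d$-truncated $R$-algebra $P'$, a
map $P'\to P$ which is an isomorphism on $\pi_i$ for $i<d$, and a
$\kappa$-linear isomorphism $\pi_dP'\iso L$. A class
$\alpha\in\Der^{d+1}_R(P;L)$ determines an extension $P_\alpha$, namely the
pullback of
\[ P\xrightarrow{\ \alpha\ }\kappa\vee\Sigma^{d+1}L\longleftarrow\kappa. \]
The classification theorem says that $\alpha\mapsto P_\alpha$ is a bijection
from $\Der^{d+1}_R(P;L)$ to the set of equivalence classes of extensions.
See \cite[Section 3]{DS1} for dgas, \cite{DS2} for $R$-algebras, and
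\cite[7.4.1]{HA} for a version which is functorial in the extension.

\section{Postnikov sections and $k$-invariants for forms}\label{se:post}

Let $e$ be the connective cover of $E$, so that $\pi_*e=\cO[u]$. We will
build the connective cover of a form as an $e$-algebra, one homotopy group
at a time. Since $G$ acts on $e$, it acts on the whole procedure.

\begin{defn}
For $r\geq0$, an \dfn{$r$-stage} is an $e$-algebra $P$ whose unit induces an
isomorphism $\cO[u]/(\m,u^{r+1})\iso\pi_*P$. We write $X_r$ for the set of
equivalence classes of $r$-stages.
\end{defn}

The only $0$-stage is $\kappa$, and every map of $r$-stages is an
equivalence. Postnikov truncation gives maps $X_r\to X_{r-1}$, and
$K\mapsto\tau_{[0,2r]}K$ gives maps $X\to X_r$. We let $g\in G$ act on all of
these sets by restriction of scalars along $g^{-1}$.

\subsection{Hochschild cohomology}
The Koszul complex shows that $\kappa\otimes^L_\cO\kappa$ is the exterior
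algebra on $\m/\m^2$, placed in degree one, with zero differential. Hence
\[ \HH^*_\cO(\kappa;\kappa)\iso\Sym^*_\kappa(T), \]
with $T$ in degree $2$. This isomorphism is $G$-equivariant, because the ring
is generated in degree $2$, where it is dual to
$H_1(\kappa\otimes^L_\cO\kappa)=\m/\m^2$. For $r\geq1$ define
\[ V_r=\Der_\cO^{2r+1}(\kappa;L_r)\iso\Sym^{r+1}_\kappa(T)\otimes_\kappa L_1^{\otimes r}. \]
For any stage $P$, restricting scalars to $e$ and composing with
$P\to\kappa$ gives a map $V_r\to\Der_e^{2r+1}(P;L_r)$.

The next calculation reduces to a dga with exterior homology, of the kind
classified over $\Z$ in \cite{DS1}.

\begin{prop}\label{pr:der}
Let $r\geq1$ and let $P$ be an $(r-1)$-stage.
\begin{enumerate}[(a)]
\item $\Der^{2j}_e(P;\kappa)=0$ for all $j\geq1$.
\item There is a natural exact sequence of $\kappa$-vector spaces
\[ 0\to V_r\to\Der_e^{2r+1}(P;L_r)\xrightarrow{\ \delta\ }\End_\kappa(L_r)\to0. \]
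\item For $\alpha$ in the middle group, the unit
$\pi_{2r}e\to\pi_{2r}P_\alpha=L_r$ is the projection $\pi_{2r}e\to L_r$
followed by $\delta(\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\bar P=\cO\sm_eP$. By adjunction, $\Der^*_e(P;L)=\Der^*_\cO(\bar P;L)$.
As an $e$-module $\cO$ is the cofiber of $u$, and $\pi_*P=\kappa[u]/u^r$. So
$\pi_*\bar P$ has dimension one over $\kappa$ in degrees $0$ and $2r+1$, and
vanishes in the other degrees.

We first identify the top group. Let $Q$ be the cofiber of the unit
$e\to P$. Then $\pi_{*+1}Q$ is the ideal $J=(\m,u^r)$ of $\cO[u]$, on which
$u$ acts injectively. Since $\cO\sm_eQ$ is the cofiber of $\cO\to\bar P$, we
get
\[ \pi_{2r+1}\bar P\iso\pi_{2r+1}(\cO\sm_eQ)\iso(J/uJ)_{2r}=L_r. \]
Under this isomorphism the map
$\pi_{2r}e=\pi_{2r+1}Q\to\pi_{2r+1}(\cO\sm_eQ)$ is the projection. Define
$\delta(\alpha)$ to be the effect on $\pi_{2r+1}$ of the map
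$\bar P\to\kappa\vee\Sigma^{2r+1}L_r$ adjoint to $\alpha$.

On cofibers of the vertical maps, the square
\[ \begin{array}{ccc} e&\longrightarrow&\kappa\\ \downarrow&&\downarrow\\
 P&\xrightarrow{\ \alpha\ }&\kappa\vee\Sigma^{2r+1}L_r\end{array} \]
induces a map $Q\to\Sigma^{2r+1}L_r$, which factors through $\cO\sm_eQ$. It
is part of a map from the cofiber sequence $e\to P\to Q$ to the cofiber
sequence $P_\alpha\to P\to\Sigma^{2r+1}L_r$. Comparing boundary maps proves
(c).

The $\cO$-algebra $\bar P$ is an extension of $\kappa$ in degree $2r+1$. Its
$k$-invariant lies in $\HH_\cO^{2r+3}(\kappa;L_r)$, which is zero. Therefore
\[ \bar P\he\kappa\vee\Sigma^{2r+1}L_r\he\kappa\otimes_\cO\Lambda, \]
where $\Lambda$ is the exterior $\cO$-algebra on one class of degree $2r+1$.
We have
$\HH^*_\cO(\Lambda;\kappa)=\Ext^*_\Lambda(\cO,\kappa)=\kappa[s]$, with $s$ in
degree $2r+2$. The K\"unneth formula gives an isomorphism of graded vector
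spaces
\[ \HH^*_\cO(\bar P;\kappa)\iso\Sym^*_\kappa(T)\otimes_\kappa\kappa[s]. \]
This is concentrated in even degrees, which proves (a). It also shows that
the middle group in (b) has dimension $\dim V_r+1$.

The map from $V_r$ is injective because $\bar P\to\kappa$ has a section. Its
image is killed by $\delta$ because $\pi_{2r+1}\kappa=0$. Finally $\delta$ is
nonzero on the equivalence $\bar P\he\kappa\vee\Sigma^{2r+1}L_r$. Counting
dimensions gives (b).
\end{proof}

The unit of an $r$-stage identifies its $\pi_{2r}$ with $L_r$. So by (c) and
(\ref{se:der}), the $r$-stages over $P$ are classified by the affine space
$\delta^{-1}(1)$. The next lemma allows us to forget the map to $P$.

\begin{lemma}\label{le:conn}
The space of $e$-algebra maps between two $r$-stages is empty or connected.
\end{lemma}

\begin{proof}
For $r=0$ it is contractible. Let $P'$ and $P_\alpha$ be $r$-stages with
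$r\geq1$, and consider
\[ \Map(P',P_\alpha)\to\Map(P',P)\he\Map(\tau_{\leq2r-2}P',P). \]
The target is empty or connected, by induction. The fiber over $\phi$ is the
space of paths from $\alpha\phi$ to the zero derivation in
$\Map_{e\text{-alg}/\kappa}(P',\kappa\vee\Sigma^{2r+1}L_r)$. The fundamental
group of this mapping space is $\Der_e^{2r}(P';L_r)$, which vanishes by
Proposition~\ref{pr:der}(a) applied to $P'$. So the fibers are empty or
connected as well.
\end{proof}

\begin{prop}\label{pr:tower}
\begin{enumerate}[(a)]
\item For $r\geq1$ the group $V_r$ acts freely on $X_r$, and truncation
identifies $X_r/V_r$ with $X_{r-1}$. In particular $X_r$ is finite.
\item For $g\in G$, $v\in V_r$ and $x\in X_r$ we have $g(v+x)=gv+gx$.
\item The map $X\to\lim_rX_r$ is a $G$-equivariant bijection.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be an $(r-1)$-stage. We have seen that $\alpha\mapsto[P_\alpha]$ maps
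the nonempty set $\delta^{-1}(1)$ onto the fiber of $X_r$ over $[P]$. An
equivalence $P_\alpha\he P_\beta$ induces a self-map of $P$, and this is
homotopic to the identity by Lemma~\ref{le:conn}. The equivalence also
respects the identifications of $\pi_{2r}$ with $L_r$, since it respects
units. So it is an equivalence of extensions, and $\alpha=\beta$.

Now set $v+[P_\alpha]=[P_{v+\alpha}]$. Since $v$ is pulled back from
$\kappa$, this does not depend on the choice of $P$ in its equivalence class.
This proves (a). The sets $X_r$, the groups $V_r$ and the action just defined
are constructed from the commutative ring spectrum $e$ without further
choices. They are therefore preserved by automorphisms of $e$, which is (b).

Given a point of $\lim X_r$, choose representatives $P_r$ and maps
$P_r\to P_{r-1}$. The limit is an $e$-algebra with homotopy $\kappa[u]$, and
smashing it over $e$ with $E$ gives a form with the required stages. Now
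suppose that two forms $K$ and $K'$ have the same image. By
Lemma~\ref{le:conn}, the space of maps $\tau_{\geq0}K\to\tau_{\geq0}K'$ is
the limit of a tower of nonempty connected spaces, so it is nonempty. Such a
map induces an equivalence $K\he K'$.
\end{proof}

\section{Topological equivalence of forms}\label{se:topeq}

For a ring spectrum $A$, we always regard $E\sm A$ as an $E$-algebra through
the \emph{left} factor. Thus a ring map from $A$ to an $E$-algebra $B$ is the
same thing as an $E$-algebra map $E\sm A\to B$. If $K$ is a form, the
identity of the underlying ring spectrum gives $E$-algebra maps
\[ \psi_g\colon E\sm K\to K^g,\qquad g\in G. \]
On underlying spectra $\psi_g$ is $g\sm1$ followed by the action of $E$ on
$K$.

\begin{prop}\label{pr:EK}
The maps $\psi_g$ induce an isomorphism of graded rings
$\pi_*(E\sm K)\iso C(G,\pi_*K)$.
\end{prop}

\begin{proof}
Using the right-hand $E$-module structure on $E\sm E$, consider
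\[ E\sm K=(E\sm E)\sm_EK\to L_{K(n)}(E\sm E)\sm_EK. \]
This is a $K(n)$-equivalence. Both sides are $K$-modules, hence wedges of
suspensions of $K(n)$, so it is an equivalence.

A continuous surjection of profinite groups has a continuous section, so
$C(G,-)$ is exact on profinite abelian groups. The constant functions
$p,u_1,\dots,u_{n-1}$ therefore form a regular sequence on $C(G,\pi_*E)$,
with quotient $C(G,\pi_*K)$. By (\ref{se:E}) and (\ref{se:fields}) this
quotient is $\pi_*(E\sm K)$, and evaluation at $g$ is induced by $\psi_g$.
The isomorphism is multiplicative because each $\psi_g$ is a ring map.
\end{proof}

\begin{lemma}\label{le:tilt}
Let $B$ be an $E$-algebra with $\pi_*B$ commutative and concentrated in even
degrees, and suppose that $b^q=b$ for all $b\in\pi_0B$. Let $B\to K$ and
$B\to K'$ be $E$-algebra maps to forms which have the same kernel on
$\pi_0$. Then $K\he K'$ as $E$-algebras.
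\end{lemma}

\begin{proof}
We have $\pi_*B=(\pi_0B)[u^{\pm1}]$. Both maps are onto on homotopy, and they
have the same graded kernel $I$. The ring $\pi_0B$ is von Neumann regular, so
every graded $\pi_*B$-module is flat. Hence the $E$-linear
$(K,K')$-bimodule $N=K\sm_BK'$ has
\[ \pi_*N=\pi_*B/I\otimes_{\pi_*B}\pi_*B/I=\pi_*B/I. \]
Thus $N$ is free of rank one as a right $K'$-module. The left action of $K$
gives an $E$-algebra map $K\to\End_{K'}(N)\he K'$, and any such map of forms
is an equivalence.
\end{proof}

We can now show that two forms which contain a common field are conjugate.

\begin{thm}\label{th:common}
Let $K$ and $K'$ be forms. Suppose there is a field $A$ with maps of ring
spectra $A\to K$ and $A\to K'$. Then $K'\he K^g$ as $E$-algebras for some
$g\in G$.
\end{thm}

\begin{proof}
Put $B=E\sm A$. By (\ref{se:fields}) the map $B\to E\sm K$ is a split
injection of spectra. So Proposition~\ref{pr:EK} identifies $\pi_*B$ with a
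subring of $C(G,\pi_*K)$, and $B$ satisfies the hypotheses of
Lemma~\ref{le:tilt}.

The map $A\to K'$ extends to an $E$-algebra map $B\to K'$, whose kernel on
$\pi_0$ is a maximal ideal $I$. The ring $C(G,\kappa)$ is integral over
$\pi_0B$, since all its elements satisfy $b^q=b$. So $I$ is the contraction
of a maximal ideal of $C(G,\kappa)$. As $G$ is compact, that ideal is the
kernel of evaluation at some $g\in G$. Apply Lemma~\ref{le:tilt} to
$B\to K'$ and to the composite $B\to E\sm K\xrightarrow{\psi_g}K^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:topeq}]
The forms $K$ and $K^g$ have the same underlying ring spectrum. The converse
in (a) is the case $A=K$ of Theorem~\ref{th:common}.

For (b), let $A$ be a ring spectrum which is isomorphic to the form $K$ as a
monoid in the homotopy category. Then $\pi_*(E\sm A)\iso C(G,\pi_*K)$ as
$\pi_*E$-algebras, and $\pi_*A$ maps isomorphically to the constant
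functions. Invert all the idempotents which take the value $1$ at the
identity of $G$. On homotopy this has the effect of evaluating at the
identity. So by (\ref{se:loc}) the result is a form $K'$, and the ring map
$A\to E\sm A\to K'$ is an equivalence.
\end{proof}

\section{Examples of inequivalent Morava $K$-theories}\label{se:examples}

In this section we show that $G$ is too small to have few orbits on $X$. We
first bound the orbits, then explain how to descend from $K_n$ to $K(n)$, and
then construct the examples.

\begin{prop}\label{pr:bound}
There is a constant $c$, depending only on $n$ and $p$, such that for every
$r\geq1$ each $G$-orbit in $X_r$ meets each fiber of $X_r\to X_{r-1}$ in at
most $c$ points.
\end{prop}

\begin{proof}
Choose $a\geq2$ so large that $U=1+p^a\cD$ acts trivially on $\m/\m^2$ and on
$L_1$. Then $U$ has finite index in $G$ and acts trivially on every $V_r$. It
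is a powerful pro-$p$ group with $n^2$ topological generators. We use two
facts from \cite[Theorems 1.17 and 3.8]{DDMS}. In a finitely generated
pro-$p$ group, every subgroup of finite index is open. In a finitely
generated powerful pro-$p$ group, a closed subgroup needs no more generators
than the group does.

Let $y\in X_{r-1}$, and let $H\subset G$ be its stabilizer. Two points of the
fiber over $y$ which lie in the same $G$-orbit lie in the same $H$-orbit.
Since $X_{r-1}$ is finite, $H\cap U$ has finite index in $U$. So it is open,
and it has at most $n^2$ topological generators.

By Proposition~\ref{pr:tower}, the fiber over $y$ is a $V_r$-torsor and the
action of $H\cap U$ on it commutes with $V_r$. So $H\cap U$ acts by
translations, through a homomorphism $H\cap U\to V_r$. The kernel has finite
index and is therefore open. The image is thus generated by $n^2$ elements of
an $\F_p$-vector space, and has order at most $p^{n^2}$. We may take
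$c=[G:U]\,p^{n^2}$.
\end{proof}

\subsection{Equivariant forms}\label{se:equiv}
An \dfn{equivariant} $e$-module or $e$-algebra is a module or algebra over
$e$ in the $\infty$-category of spectra with $\Phi$-action. We use the same
word for $E$-algebras. The space of equivariant maps between two such objects
is the space of homotopy fixed points for the action of $\Phi$ on the
ordinary mapping space.

The trace $W(\kappa)\to\Z_p$ is onto and $q-1$ is a unit, so there is an
element $\lambda\in W(\kappa)$ with
\[ \textstyle\sum_{f\in\Phi}f(\lambda)=1. \]
If $N$ is a $W(\kappa)$-module with a semilinear action of $\Phi$, then the
identity of $N$ is $\sum_ff\circ\lambda\circ f^{-1}$. It follows that
$H^i(\Phi;N)=0$ for $i>0$. In particular, for any equivariant $e$-module $M$
the homotopy fixed point spectral sequence gives
\[ \pi_*(M^{h\Phi})=(\pi_*M)^\Phi. \]

Let $K$ be an equivariant form. Then $K^{h\Phi}$ is a ring spectrum with a
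ring map to $K$. Since $\kappa^\times$ acts faithfully on $L_1$, the group
$L_r^\Phi$ is $\F_p$ when $q-1$ divides $r$ and is zero otherwise. So
$\pi_*K^{h\Phi}=\F_p[v_n^{\pm1}]$ with $|v_n|=2q-2$. By (\ref{se:fields}) the
field $K^{h\Phi}$ is a wedge of suspensions of $K(n)$, and its homotopy
groups show that it is $K(n)$ itself.

\begin{lemma}\label{le:equiv}
Let $P$ be an equivariant $(r-1)$-stage. The $\Phi$-invariant classes in
$\delta^{-1}(1)\subset\Der_e^{2r+1}(P;L_r)$ form a nonempty torsor under
$V_r^\Phi$. For each such class $\alpha$, the map $P_\alpha\to P$ can be
realized by a map of equivariant $e$-algebras.
\end{lemma}

\begin{proof}
The exact sequence of Proposition~\ref{pr:der}(b) is $\Phi$-equivariant. It
stays exact on invariants because $H^1(\Phi;V_r)=0$, and this gives the first
claim. The spectrum of derivations from $P$ to $\Sigma^{2r+1}L_r$ is an
equivariant $e$-module. By (\ref{se:equiv}), an invariant class $\alpha$
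comes from a homotopy fixed point, that is, from an equivariant algebra map
$P\to\kappa\vee\Sigma^{2r+1}L_r$ over $\kappa$. Now form the pullback
$P_\alpha$ in equivariant algebras.
\end{proof}

Starting with the equivariant $0$-stage $\kappa$, the lemma produces towers
of equivariant stages $P_r$. Each such tower gives an equivariant form
$E\sm_e\lim_rP_r$.

\begin{lemma}\label{le:big}
If $n\geq2$ and $r=j(q-1)$ with $j\geq 1$, then
$\dim_{\F_p}V_r^\Phi\geq j+1$.
\end{lemma}

\begin{proof}
The action of $\kappa^\times$ on $T$ is $\kappa$-linear and diagonalizable.
The class of $p$ in $\m/\m^2$ is nonzero and invariant, so we can choose an
eigenbasis $t_0,\dots,t_{n-1}$ of $T$ in which $t_0$ is invariant. The $j+1$
elements
\[ t_0\,(t_0^it_1^{j-i})^{q-1}\otimes u^r\in\Sym^{r+1}_\kappa(T)\otimes L_r,
   \qquad 0\leq i\leq j, \]
are linearly independent and fixed by $\kappa^\times$. By Galois descent,
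$\dim_{\F_p}V_r^\Phi=\dim_\kappa V_r^{\kappa^\times}$.
\end{proof}

\begin{prop}\label{pr:tree}
If $n\geq2$ there are equivariant forms $K_s$, indexed by the sequences
$s\in\{0,1\}^{\mathbb N}$, whose classes in $X$ lie in pairwise distinct
$G$-orbits.
\end{prop}

\begin{proof}
By Lemma~\ref{le:big} we can choose $r_1<r_2<\cdots$ with
$|V_{r_i}^\Phi|>c$ for all $i$. We build a tree of equivariant stages,
starting from $\kappa$ and using Lemma~\ref{le:equiv}. Let $P$ be an
$(r-1)$-stage which has already been constructed. If $r$ is not one of the
$r_i$, choose one equivariant $r$-stage over $P$. If $r=r_i$, the equivariant
$r$-stages over $P$ represent more than $c$ points of a single fiber of
$X_r\to X_{r-1}$. By Proposition~\ref{pr:bound} we can choose two of them
which lie in different $G$-orbits, and we label these $0$ and $1$.

A sequence $s$ selects a branch of the tree, and so an equivariant form
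$K_s$. If $s$ and $s'$ first differ in the $i$th place, then the images of
$K_s$ and $K_{s'}$ in $X_{r_i}$ lie in different $G$-orbits. The same is then
true in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Kn}]
For $n\geq2$, combine Proposition~\ref{pr:tree} with
Theorem~\ref{th:topeq}(a).

Now let $n=1$ and let $p$ be odd. Then $G=\Z_p^\times$ and
$\Phi=\F_p^\times$. The action on $T$ is trivial, so $V_r^\Phi=0$ whenever
$p-1$ does not divide $r$. Let $x=(x_r)\in X$ be the class of an equivariant
form; it is fixed by $\Phi$. For each $r\geq1$ not divisible by $p-1$, choose
a nonzero $v\in V_r$ and a point $x^{(r)}\in X$ lying over $v+x_r$. Then $r$
is the smallest integer such that the image of $x^{(r)}$ in $X_r$ is not
fixed by $\Phi$. Because $G$ is abelian, this integer is constant on
$G$-orbits. So the infinitely many points $x^{(r)}$ lie in distinct orbits,
and Theorem~\ref{th:topeq}(a) applies again.
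\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:K(n)}]
Let $A_s=K_s^{h\Phi}$. By (\ref{se:equiv}) this is a ring spectrum with
underlying spectrum $K(n)$ and homotopy ring $\F_p[v_n^{\pm1}]$. If
$A_s\he A_{s'}$, then the field $A_s$ maps to both $K_s$ and $K_{s'}$. By
Theorem~\ref{th:common} these two forms lie in the same $G$-orbit, so $s=s'$.

An equivalence from $A_s$-modules to $A_{s'}$-modules takes $A_s$ to a
nonzero indecomposable module, which must be a suspension of $A_{s'}$.
Comparing endomorphism ring spectra gives $A_s\he A_{s'}$, and so $s=s'$.

Finally, the ring map $\tau_{\geq0}A_s\to A_s$ is a $K(n)$-localization,
since its cofiber is bounded above. So the ring spectrum $\tau_{\geq0}A_s$
determines $A_s$.
\end{proof}

\section{The classification for $K(n)$}\label{se:class}

In this section we prove Theorem~\ref{th:classify}. The first two results
hold at all primes.

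\begin{lemma}\label{le:fixed}
Forgetting the action gives a bijection from the set of equivalence classes
of equivariant forms to $X^\Phi$.
\end{lemma}

\begin{proof}
Let $x\in X^\Phi$, and suppose that $x_{r-1}$ is represented by an
equivariant stage $P$. The bijection between $\delta^{-1}(1)$ and the fiber
over $x_{r-1}$ commutes with $\Phi$. So $x_r$ has an invariant $k$-invariant,
and Lemma~\ref{le:equiv} represents it by an equivariant stage over $P$.
Passing to the limit proves surjectivity.

Now let two equivariant forms have the same class in $X$, and write $P_r$ and
$P'_r$ for their stages. The functoriality in (\ref{se:der}) shows that $P_r$
is the pullback along an equivariant derivation $\alpha$ of $P_{r-1}$.
Suppose we have an equivariant map $P'_{r-1}\to P_{r-1}$, and let
$\phi\colon P'_r\to P_{r-1}$ be its composite with truncation. Since
$P'_r\he P_r$ as $e$-algebras, Lemma~\ref{le:conn} shows that $\phi$ lifts to
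$P_r$ when the actions are ignored. So the derivation $\alpha\phi$ is null.
By (\ref{se:equiv}) it is then equivariantly null, and $\phi$ lifts
equivariantly. In the limit we get an equivariant equivalence of forms.
\end{proof}

For $x\in X^\Phi$ write $K_x$ for the corresponding equivariant form, and put
$A_x=K_x^{h\Phi}$.

\begin{prop}\label{pr:class}
Let $x,y\in X^\Phi$.
\begin{enumerate}[(a)]
\item $A_x\he A_y$ as ring spectra if and only if $y\in(1+p\Z_p)x$.
\item A ring spectrum which is isomorphic to $A_x$ as a monoid in the
homotopy category is equivalent to $A_{x'}$ for some $x'\in X^\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An element $z\in1+p\Z_p$ is central in $G$. So $K_x^z$ is an equivariant
form with the same underlying ring spectrum and $\Phi$-action as $K_x$. This
gives one implication.

Conversely, an equivalence $A_x\he A_y$ gives an equivariant map
$B=E\sm A_x\to K_y$, where $\Phi$ acts on $B$ through the factor $E$. Its
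kernel $I\subset\pi_0B$ is therefore $\Phi$-invariant. The proof of
Theorem~\ref{th:common} embeds $\pi_0B$ in
$\pi_0(E\sm K_x)=C(G,\kappa)$, and provides $g\in G$ such that $I$ is the
kernel of evaluation at $g$ and $K_y\he K_x^g$. We have
$\psi_g\circ(f\sm1)=\psi_{gf}$ for $f\in\Phi$. So $I$ is also the kernel of
evaluation at each $gf$.

We claim that $\pi_0B$ contains the characteristic function $b$ of every open
and closed subset $Y\subset G$ with $\Phi Y=Y$. To see this, let $\Phi$ act on
$E\sm K_x$ through the factor $K_x$. On $C(G,\kappa)$ this action is
$(f\cdot b)(h)=f(b(f^{-1}h))$. Hence $b=\sum_ff\cdot(\lambda b)$, where
$\lambda$ is regarded as a constant function. The map
$\sum_ff\colon K_x\to K_x$ factors through $A_x$ by the transfer, and the
claim follows.

These functions separate the cosets $\Phi h$. So $\Phi gf=\Phi g$ for all
$f\in\Phi$, which says that $g$ normalizes $\Phi$. Now $G$ is the semidirect
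product of $\Phi$ with the normal subgroup $1+\Pi\cD$. Write $g=f_0z$ with
$f_0\in\Phi$ and $z\in1+\Pi\cD$. The commutator of $z$ with an element of
$\Phi$ lies in both of these subgroups, so it is trivial. Since $z$ commutes
with $\kappa^\times$ it lies in $W(\kappa)$, and since it commutes with the
Galois group it lies in $\Z_p$. Thus $z\in1+p\Z_p$, and
$y=g^{-1}x=z^{-1}x$.

(b) Let $A$ be such a ring spectrum. The equivariant $E$-algebra $E\sm A$ has
the same homotopy ring, with the same $\Phi$-action, as $E\sm A_x$. So we
have an equivariant surjection $\pi_*(E\sm A)\to\pi_*K_x$. Since
$\pi_0(E\sm A)$ is von Neumann regular, this is the localization at the
$\Phi$-invariant set of idempotents outside its kernel. By the universal
property in (\ref{se:loc}), the corresponding localization $K'$ of $E\sm A$
inherits the action, and so is an equivariant form. The map $A\to K'$ is
equivariant for the trivial action on $A$. It therefore gives a ring map
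$A\to(K')^{h\Phi}$. Both sides have homotopy ring $\F_p[v_n^{\pm1}]$, so this
map is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:classify}]
By Proposition~\ref{pr:class}, it remains to check that for odd $p$ every
$A_x$ has the usual product. The commutative ring spectrum $R=E^{h\Phi}$ is
$\widehat{E(n)}$ \cite[Section 5.4]{Rg}. The $R$-algebra $A_x$ has homotopy
$\pi_*R/(p,v_1,\dots,v_{n-1})$, so as in (\ref{se:fields}) it is the
$R$-module $K(n)=R/(p,v_1,\dots,v_{n-1})$, with its usual unit. Apart from
the bottom cell, the cells of $K(n)\sm_RK(n)$ have positive dimension at most
\[ 2\sum_{i=0}^{n-1}(2p^i-1)<2p^n-2, \]
and $\pi_*K(n)$ vanishes in this range. So there is only one unital
$R$-linear product up to homotopy (compare \cite{St}), and it is the usual
one.
\end{proof}

\begin{example}\label{ex:two}
Let $p$ be odd and $n=2$. The classes $p$ and $v_1=u_1u^{p-1}$ are invariant
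under $\kappa^\times$. So if $t_0,t_1$ is the basis of $T$ dual to $p,u_1$,
then $t_0^at_1^b\otimes u^{a+b-1}$ is invariant exactly when
\[ a+pb\equiv1\pmod{p^2-1}. \]
For $r=3(p-1)$ the monomials $t_0^{2p}t_1^{p-2}$ and $t_0^{p-1}t_1^{2p-1}$
both qualify, so $V_r^\Phi$ has at least $p^2$ elements. On the other hand
$1+p\Z_p$ is procyclic and acts trivially on $V_r$. The argument of
Proposition~\ref{pr:bound} shows that its orbits meet a fiber of
$X_r\to X_{r-1}$ in at most $p$ points. So the choices made at this one stage
already account for at least $p$ inequivalent ring spectra refining the usual
product on $K(2)$.
\end{example}

\end{document}
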